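\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Setup}[Thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\renewcommand{\P}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\lev}{\operatorname{lev}}

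\title{Exact values and inequalities for Hodge numbers\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $k$ be an algebraically closed field of positive characteristic. We determine which values the birational invariants $h^{i,0}$ and $h^{0,i}$ with $i<n$ can take on a smooth projective $n$-fold with $h^{1,0}=h^{0,1}=0$. There is exactly one constraint, namely $h^{0,2}\leq h^{2,0}+h^{0,3}$. We deduce all linear inequalities between these invariants for varieties with reduced Picard scheme. Up to constant terms, we also find all linear inequalities between the Hodge numbers of surfaces with $h^{0,1}\leq h^{1,0}$.
\end{abstract}

\section*{Introduction}

In characteristic $p>0$, the Hodge numbers $h^{i,j}(X)=\dim H^j(X,\Omega^i_X)$ of a smooth projective variety need not be symmetric in $i$ and $j$ \cite{Ser}. Following work of Kotschick and Schreieder over $\C$ \cite{KS}, van Dobben de Bruyn showed that every universal linear relation between them comes from Serre duality \cite[Thm.~1]{vDdB}. With Paulsen, he then proved that every formal diamond satisfying Serre duality and $h^{0,0}=1$ is realised modulo any given integer \cite[Thm.~1]{vDdBP}. In particular, there are no further polynomial relations.

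These results leave open which integers actually occur, since congruences cannot detect inequalities. We first study this question for the numbers $h^{i,0}$ and $h^{0,i}$, which span the birationally invariant combinations of Hodge numbers \cite{CR}, \cite[Thm.~3]{vDdB}. Exactly one trace of Hodge symmetry survives.

\begin{thm}\label{A}
Let $n\geq2$, and let $a_i,b_i$ for $2\leq i<n$ be nonnegative integers. There exists a smooth projective variety $X$ of dimension $n$ over $k$ with
\[
h^{1,0}(X)=h^{0,1}(X)=0,\qquad h^{i,0}(X)=a_i,\qquad h^{0,i}(X)=b_i\qquad(2\leq i<n)
\]
if and only if $n\leq3$ or $b_2\leq a_2+b_3$. In that case the remaining Hodge numbers can at the same time be prescribed modulo any integer, subject only to Serre duality and $h^{0,0}=1$.
\end{thm}

For example, in degrees $3,\ldots,n-1$ the two edges of the Hodge diamond are arbitrary and independent of each other. If we allow cohomology in degree $1$, we can still replace `relations' by `inequalities' in the theorem of \cite{vDdB}, as far as these invariants are concerned.

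\begin{thm}\label{B}
Let $n\geq2$. Consider a linear inequality, possibly with a constant term, between the $h^{i,0}$ and $h^{0,i}$ for $0<i<n$. It holds for all smooth projective $n$-folds over $k$ with reduced Picard scheme if and only if it follows from nonnegativity of the Hodge numbers together with
\begin{itemize}
\item $h^{0,1}\leq h^{1,0}$;
\item $h^{0,2}\leq h^{2,0}+h^{0,3}$ \textup(if $n\geq4$\textup).
\end{itemize}
\end{thm}

Both theorems are obtained in Section \ref{Sec birational}. For surfaces we can treat the entire diamond, including its middle row.

\begin{thm}\label{C}
A real linear combination of $h^{0,1}$, $h^{1,0}$, $h^{0,2}$, and $h^{1,1}$ is bounded below on the smooth projective surfaces over $k$ with $h^{0,1}\leq h^{1,0}$ if and only if it is a nonnegative combination of
\[
h^{0,1},\quad h^{0,2},\quad h^{1,1},\quad h^{1,0}-h^{0,1},\quad 2h^{0,1}+2h^{0,2}+h^{1,1}-2h^{1,0}.
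\]
\end{thm}

The proof is completed in Section \ref{Sec cone}. Over $\C$, Schreieder deduced $h^{1,1}>h^{2,0}$ from the Bogomolov--Miyaoka--Yau inequality \cite{Sch}. The latter is known to fail in characteristic $p$ \cite{Szp,CU}, but Chern numbers do not determine the individual Hodge numbers. The main step towards Theorem \ref{C} is the construction of surfaces on which $h^{0,1}$, $h^{1,0}$, and $h^{1,1}$ are all arbitrarily small compared with $h^{0,2}$.

The constraint in Theorem \ref{A} belongs to a family of inequalities involving the whole diamond. Write $\beta_d$ for the Betti numbers.

\begin{thm}\label{D}
For $d\geq0$, let $f_d\colon[0,d]\to\R$ be convex functions such that $f_d+f_{d+1}\geq0$ on $[0,d]$. Then every smooth projective variety $X$ over $k$ satisfies
\[
\sum_{i,j}f_{i+j}(i)\,h^{i,j}(X)\ \geq\ \sum_df_d(d/2)\,\beta_d(X).
\]
\end{thm}

We derive this in Section \ref{Sec inequalities} from Mazur's inequality and the formalism of gauges of Ekedahl and Fontaine--Jannsen \cite{Eke,FJ}. The cases of low degree that we use also follow from earlier results; see Remark \ref{Rmk known}. The main content of Theorems \ref{A}--\ref{C} is that there are no other constraints.

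Our results do not classify all Hodge diamonds. We do not control the exact value of $h^{n,0}$, and we do not determine all inequalities involving $h^{n,0}$ or the inner Hodge numbers when $n\geq3$. We also do not know the complete lists in Theorems \ref{B} and \ref{C} without the hypotheses in degree $1$.

\subsection*{Outline of the paper}

The first three sections contain the examples. Section \ref{Sec quotients} computes $h^{i,0}$ and $h^{0,i}$ for Godeaux--Serre varieties, by the method of Antieau, Bhatt, and Mathew \cite{ABM}. In Section \ref{Sec asymmetry} we build finite group schemes for which these numbers are prescribed. As in \cite{Sch,Pet}, a group of order prime to $p$ selects the desired classes. The difficulty is to make all their products and Bocksteins vanish, and for this we use a noncommutative infinitesimal group. Other groups of that kind were recently used by Cheng \cite{Che} to produce Hodge--de Rham differentials. In Section \ref{Sec surfaces} we construct the surfaces.

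Section \ref{Sec inequalities} proves Theorem \ref{D}. Sections \ref{Sec birational} and \ref{Sec cone} compare the inequalities with the examples.

\subsection*{Notation}

We fix an algebraically closed field $k$ of characteristic $p>0$, with ring of Witt vectors $W$. For $x\in\R$ we put $x_+=\max(x,0)$. The Picard scheme of a smooth projective variety has dimension $\beta_1/2$, so it is reduced if and only if $h^{0,1}=\beta_1/2$. For a smooth projective surface $X$ we write
\[
v(X)=(h^{0,1},h^{1,0},h^{0,2},h^{1,1}).
\]
Its Euler number is $c_2=2\chi(\OO_X)-2h^{1,0}+h^{1,1}$.

\section{Quotients of complete intersections}\label{Sec quotients}

\begin{Def}
Let $U$ be a finite connected group scheme over $k$, with co-Lie complex $\mathfrak l_U$. The group $U$ acts on $\n_U=H^{-1}(\mathfrak l_U)$ by conjugation, and we set
\[
H^{j,0}(U)=(\Lambda^j\n_U)^U,\qquad H^{0,j}(U)=H^j(U,k).
\]
Both $H^{*,0}$ and $H^{0,*}$ take products of groups to tensor products.
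\end{Def}

\begin{Rmk}\label{Rmk n}
We can write $\OO(U)=k[t_1,\ldots,t_r]/I$ with $I=(t_1^{q_1},\ldots,t_r^{q_r})$, where the $q_i>1$ are powers of $p$. Then $\n_U=I/\m I$, where $\m=(t_1,\ldots,t_r)$. The ideal
\[
K=\{f\in\OO(U)\mid f^p=0\}
\]
is generated by the $t_i^{q_i/p}$. Sending $f\in K$ to the class $[f]$ of the $p$-th power of a lift therefore gives a Frobenius-semilinear bijection
\[
K/\m K\to\n_U.
\]
Suppose that an automorphism of $U$ over a $k$-algebra sends $f\in K$ to $\sum s_a\otimes f_a$ with $f_a\in K$, up to terms $s\otimes g$ with $s^p=0$. Lifting it to the polynomial ring and taking $p$-th powers shows that it sends $[f]$ to $\sum s_a^p\otimes[f_a]$.
\end{Rmk}

The following is a variant of the approximation results in \cite[\S5]{ABM}.

\begin{Prop}\label{Prop approx}
Let $T$ be a finite group of order prime to $p$ acting on a finite connected group scheme $U$, and let $n\geq1$. There is a smooth projective variety $X$ of dimension $n$ such that, for all $j<n$,
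\[
H^0(X,\Omega^j_X)\cong H^{j,0}(U)^T,\qquad H^j(X,\OO_X)\cong H^{0,j}(U)^T.
\]
\end{Prop}

\begin{proof}
Let $G=U\rtimes T$ act linearly on a projective space $\P$, freely outside a closed subset of codimension $>n$; see \cite[\S4.2]{Ray} and \cite[\S5]{ABM}. The quotient of the free locus is smooth, because regularity descends along faithfully flat maps. By Bertini's theorem, a general complete intersection $X\subseteq\P/G$ of dimension $n$ lies in this quotient and is smooth. Its preimage $Y\subseteq\P$ is a possibly singular complete intersection, and $Z=Y/U$ is an \'etale $T$-cover of $X$. It suffices to compute the cohomology of $Z$ equivariantly.

We have $H^0(Y,\OO_Y)=k$ and $H^j(Y,\OO_Y)=0$ for $0<j<n$. The descent spectral sequence for $\pi\colon Y\to Z$ gives $H^j(Z,\OO_Z)=H^j(U,k)$ for $j<n$.

For the differential forms, pull back the transitivity triangle of $Z\to BU$ to $Y$. This gives a $G$-equivariant triangle
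\[
\mathfrak l_U[-1]\otimes\OO_Y\to\pi^*\Omega^1_Z\to L_Y.
\]
Thus $\pi^*\Omega_Z^j$ is filtered with graded pieces $\Lambda^{j-b}(\mathfrak l_U[-1])\otimes\Lambda^bL_Y$, where exterior powers are derived. The complex $\Lambda^a(\mathfrak l_U[-1])$ lies in degrees $\geq0$, and its $H^0$ is $\Lambda^a\n_U$. We claim that $H^s(Y,\Lambda^bL_Y)=0$ for $s\leq0$ and $0<b<n$. This implies $H^0(Y,\pi^*\Omega^j_Z)=\Lambda^j\n_U$ for $j<n$, and the result follows on taking invariants.

The conormal bundle of $Y$ is a sum of negative line bundles. Hence $\Lambda^bL_Y$ is represented by a complex with $\Omega^b_\P|_Y$ in degree $0$ and a sum of bundles $\Omega^{b-c}_\P(-m)|_Y$ with $m>0$ in degree $-c$, for $0<c\leq b$. Consider the Euler sequences
\[
0\to\Omega^r_\P\to\OO(-r)^{\oplus N_r}\to\Omega_\P^{r-1}\to0.
\]
Since $H^s(Y,\OO_Y(-m))=0$ for $m>0$ and $s<n$, induction on $r$ gives $H^s(Y,\Omega^r_\P(-m)|_Y)=0$ in the same range. The same sequences give $H^0(Y,\Omega^b_\P|_Y)=0$. This proves the claim.
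\end{proof}

\section{Prescribed failure of Hodge symmetry}\label{Sec asymmetry}

All group schemes $U$ in this section come with a grading of the Hopf algebra $\OO(U)$ by some $\N^r$, whose part of degree zero is $k$. We call this grading the \emph{weight}. It defines an action of a torus on $U$, and hence weights on $H^{*,0}(U)$ and $H^{0,*}(U)$. In both spaces, the part of weight zero consists of the constants. By Remark \ref{Rmk n}, the map $f\mapsto[f]$ multiplies weights by $p$.

\begin{Ex}\label{Ex basic}
Give the coordinate of $\alpha_{p^s}$ weight $1$. Then $H^{*,0}(\alpha_{p^s})$ has only the weights $0$ and $p^s$. The part of weight $1$ in $H^{0,*}(\alpha_{p^s})$ is a line in degree $1$.

Let $D_s$ be the Cartier dual of $\alpha_{p^s}$, graded so that
\[
\OO(D_s)=k[t_0,\ldots,t_{s-1}]/(t_0^p,\ldots,t_{s-1}^p)
\]
with $t_i$ of weight $p^i$. Then $H^{*,0}(D_s)$ is an exterior algebra on generators of weights $p,p^2,\ldots,p^s$. Representations of $D_s$ are modules over $k[x]/(x^{p^s})$. The periodic resolution of $k$ shows that $H^{0,2m+\varepsilon}(D_s)$ is a line of weight $p^sm+\varepsilon$, for $\varepsilon\in\{0,1\}$. Note that $D_1=\alpha_p$.
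\end{Ex}

\begin{Ex}\label{Ex P}
For a finitely supported sequence $c=(c_i)_{i\geq3}$ of nonnegative integers, put
\[
P(c)=\prod_{i\geq3}\big(\alpha_p^{\,i-2}\big)^{c_i},
\]
with a separate weight for each factor $\alpha_p$. We call the factors $\alpha_p^{\,i-2}$ \emph{blocks}. A weight is \emph{balanced} if it is constant on each block, and its \emph{level} is then the sum of these constants over all blocks. By Example \ref{Ex basic}, the balanced classes have the following properties.
\begin{itemize}
\item In degrees $<n$, the level is at most $pn$, both in $H^{*,0}$ and in $H^{0,*}$.
\item The part of level $1$ in $H^{0,*}(P(c))$ has dimension $c_i$ in degree $i-2$.
\item All levels in $H^{*,0}(P(c))$ are multiples of $p$, and the part of level $p$ has dimension $c_i$ in degree $i-2$.
\end{itemize}
\end{Ex}

The next group supplies the classes of degree $2$. It comes from a Hopf algebra that is close to being free, in the spirit of the noncommutative Witt vectors of \cite{GLM}.

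\begin{Lemma}\label{Lem U}
Let $a,b\geq0$ and $M\geq p^2+p$ be integers. There is a finite connected group scheme $U$, graded by $\N^2$, with the following properties.
\begin{enumerate}
\item Among the weights $(w,w')$ with $0<w+w'\leq M$ and $w\equiv0,1\pmod{p^2}$, only $(1,0)$, $(p^2,0)$, and $(0,1)$ can occur in $H^{0,*}(U)$. These parts lie in degree $1$ and have dimensions $b$, $(b-a)_+$, and $1$ respectively.
\item Among the weights $(w,0)$ with $0<w\leq p^2+p$, only $(p^2,0)$ can occur in $H^{*,0}(U)$. This part lies in degree $1$ and has dimension $a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $*$ for the free product of associative $k$-algebras. Let $R$ be the free product of
\begin{itemize}
\item $(b-a)_+$ copies of $k[u_0,u_1]*k[u_2]$;
\item $\min(a,b)$ copies of $k[u_0]*k[u_1]$;
\item $(a-b)_+$ copies of $k[y]$;
\item one copy of $k[z]$.
\end{itemize}
Here $u_i$, $y$, and $z$ have weights $(p^i,0)$, $(p,0)$, and $(0,1)$. Declare $y$ and $z$ primitive, and in each copy define
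\[
\Delta(u_i)=u_i\otimes1+1\otimes u_i+C_i
\]
by the addition law of Witt vectors. The term $C_i$ only involves $u_0,\ldots,u_{i-1}$, which commute in $R$. So $\Delta$ is well defined, and it is coassociative and cocommutative because Witt addition is associative and commutative. Hence $R$ is a connected graded Hopf algebra, and its graded dual $R^\vee$ is commutative.

The Frobenius of $R^\vee$ is dual to the Verschiebung $V$ of $R$. This is the semilinear ring endomorphism that kills $u_0$, $y$, and $z$, and sends $u_i$ to $u_{i-1}$ for $i>0$. As $V^3$ kills the augmentation ideal, all elements of positive weight in $R^\vee$ are nilpotent. The subalgebra generated by the weights with $w+w'\leq M$ is thus a finite-dimensional Hopf algebra. Let $U$ be its spectrum.

(1) In weights with $w+w'\leq M$, the cobar complexes of $\OO(U)$ and $R^\vee$ coincide, so $H^{0,*}(U)$ agrees with $\operatorname{Ext}^*_R(k,k)$. In positive degrees, the Ext groups of a free product are the direct sum of those of its factors. A polynomial ring gives an exterior algebra. We obtain one class in degree $1$ for each generator of $R$, and one class of degree $2$ and weight $(p+1,0)$ for each factor $k[u_0,u_1]$. Neither $p$ nor $p+1$ is congruent to $0$ or $1$ modulo $p^2$. There are $b$ generators $u_0$ and $(b-a)_+$ generators $u_2$, so (1) follows.

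(2) From now on we only consider weights $(w,0)$, and abbreviate them to $w$. The ideal $K$ of Remark \ref{Rmk n} consists of the elements of $\OO(U)$ annihilating $V(R)$. The subalgebra $V(R)$ is generated by all the $u_0$ and by the $u_1$ in the factors of the first kind. Let $S$ be the set of the other generators of weight $p$. It has $\min(a,b)+(a-b)_+=a$ elements. Then $K_w=0$ for $w<p$, and $K_p$ has a basis $(s^*)_{s\in S}$ dual to $S$.

It follows that the weights in $\n_U$ are multiples of $p$ and at least $p^2$. The part of weight $p^2$ has dimension $a$, and is $U$-invariant because no lower weight occurs. The higher exterior powers of $\n_U$ have weights at least $2p^2>p^2+p$. It remains to show that if $f\in K_{p+1}$ and $[f]$ is invariant, then $f\in\m K$.

Let $x$ run through the generators of weight $1$, with dual basis $x^*$. The conjugation coaction sends $f$ to an element of $\OO(U)\otimes\OO(U)$ whose $p$-th power is zero, so to an element of $K\otimes\OO(U)+\OO(U)\otimes K$. Modulo the first summand, this element has the form
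\[
1\otimes f+\sum_xx^*\otimes f_x,\qquad f_x\in K_p.
\]
Since $x$ is primitive, we have $f_x(r)=\pm f(xr-rx)$ for $r\in R_p$. By Remark \ref{Rmk n}, the coaction sends $[f]$ to $1\otimes[f]+\sum(x^*)^p\otimes[f_x]$. The $(x^*)^p$ are linearly independent as $K_1=0$. Invariance therefore forces $f_x=0$ for all $x$, and so $f(xs)=f(sx)$ for all $x$ and all $s\in S$.

The words $xs$ and $sx$ form a basis of $R_{p+1}/V(R)_{p+1}$. Every $s\in S$ is primitive modulo $V(R)\otimes V(R)$. Hence the product $x^*s^*\in K_{p+1}$ takes the value $1$ on $xs$ and $sx$, and $0$ on the other words of this basis. We conclude that $f=\sum f(xs)\,x^*s^*\in\m K$.
\end{proof}

\begin{Prop}\label{Prop exact}
Let $(a_i)_{i\geq2}$ and $(b_i)_{i\geq2}$ be finitely supported sequences of nonnegative integers with $b_2\leq a_2+b_3$, and let $n\geq2$. There is a smooth projective $n$-fold with $h^{1,0}=h^{0,1}=0$, and with $h^{i,0}=a_i$ and $h^{0,i}=b_i$ for $2\leq i<n$.
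\end{Prop}

\begin{proof}
Put $c_3=b_3-(b_2-a_2)_+\geq0$ and $c_i=b_i$ for $i>3$. Choose $s$ with $p^s>p^2n$. Let $U$ be given by Lemma \ref{Lem U} for $a_2$, $b_2$, and $M=(p^2+p)n$. Consider
\[
\widetilde U=D_2\times U\times D_s\times P(a)\times\alpha_{p^s}\times P(c),
\]
where $P(a)$ is formed from $(a_i)_{i\geq3}$. Each factor keeps its own weights, and those of $U$ are written $(w(U),w'(U))$. Call a weight of $\widetilde U$ \emph{admissible} if it is balanced on $P(a)$ and $P(c)$ and satisfies
\begin{align}
w(D_2)&=w(U)+w(D_s),\label{E1}\\
w(D_s)&=p\cdot\lev P(a),\label{E2}\\
w'(U)&=w(\alpha_{p^s})=\lev P(c).\label{E3}
\end{align}
Admissibility is the vanishing of finitely many integral linear forms, say $r$ of them. For a prime $\ell\neq p$, these forms define an action of $T=\mu_\ell^r$ on $\widetilde U$. Only finitely many weights occur in $H^{j,0}(\widetilde U)$ and $H^{0,j}(\widetilde U)$ for $j<n$. So for $\ell$ large, the $T$-invariants in these spaces are exactly the parts of admissible weight. By Proposition \ref{Prop approx}, it suffices to compute those parts in degrees $0<j<n$.

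Consider first $H^{0,*}$. By \eqref{E2} and Example \ref{Ex P}, the weight $w(D_s)$ is a multiple of $p$ and is less than $p^s$. By Example \ref{Ex basic} it is zero, so $D_s$ and $P(a)$ only contribute constants. Now \eqref{E1} and \eqref{E3} give $w(U)\leq p^2n$ and $w'(U)\leq pn$, as well as $w(U)\equiv0,1\pmod{p^2}$. Lemma \ref{Lem U}(1) leaves three nonzero weights on $U$.
\begin{itemize}
\item Weight $(1,0)$ pairs with $H^{0,1}(D_2)$, giving dimension $b_2$ in degree $2$.
\item Weight $(p^2,0)$ pairs with $H^{0,2}(D_2)$, giving dimension $(b_2-a_2)_+$ in degree $3$.
\item Weight $(0,1)$ pairs with the line of weight $1$ in $H^{0,1}(\alpha_{p^s})$ and the classes of level $1$ on $P(c)$, giving dimension $c_i$ in each degree $i\geq3$.
\end{itemize}
The total is $0$ in degree $1$ and $b_i$ in degree $i\geq2$.

Now consider $H^{*,0}$. The weight $w(\alpha_{p^s})$ is $0$ or $p^s$, and is at most $pn$ by \eqref{E3}. So all terms in \eqref{E3} vanish. We have $w(D_2)\in\{0,p,p^2,p^2+p\}$. By \eqref{E1} and Lemma \ref{Lem U}(2) we get $w(U)\in\{0,p^2\}$, and by \eqref{E2} the weight $w(D_s)$ is a multiple of $p^2$. Apart from the constants, we must therefore use the $1$-form of weight $p^2$ on $D_2$. There are two ways to complete it.
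\begin{itemize}
\item If $w(U)=p^2$ and $w(D_s)=0$, we get dimension $a_2$ in degree $2$.
\item If $w(U)=0$ and $w(D_s)=p^2$, we use the $1$-form of weight $p^2$ on $D_s$ and a class of level $p$ on $P(a)$. This gives dimension $a_i$ in each degree $i\geq3$.\qedhere
\end{itemize}
\end{proof}

\section{Surfaces with extreme Hodge numbers}\label{Sec surfaces}

We need three families of surfaces. The first is a standard construction of elliptic surfaces with multiple fibres; compare \cite{KU}.

\begin{Prop}\label{Prop elliptic}
There are smooth projective surfaces $X$ with reduced Picard scheme and $v(X)=(1,m,0,2m)$, for arbitrarily large $m$.
\end{Prop}

\begin{proof}
Let $h\in k[t]$ be squarefree of degree $pN$, and let $C$ be the curve $z^p=h$ in the total space of $\OO_{\P^1}(N)$. Let $E$ be an ordinary elliptic curve. The group $\mu_p$ acts on $C$ by scaling $z$ and on $E$ by translation. Let $X$ be the quotient of $C\times E$ by the diagonal action, which is free. Away from the zeroes of $h$, the map $X\to\P^1$ is an $E$-torsor. Near the zeroes of $h$, the curve $C$ is smooth. So $X$ is smooth.

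Since $\mu_p$ is linearly reductive and acts trivially on $H^*(E,\OO_E)$, we have
\[
H^*(X,\OO_X)=H^*(\P^1,\OO)\otimes H^*(E,\OO_E).
\]
Thus $h^{0,1}=1$ and $h^{0,2}=0$, and the Picard scheme is reduced. The map $X\to\P^1\times E/\mu_p$ is a universal homeomorphism, so $c_2=0$ and $h^{1,1}=2h^{1,0}$.

The ideal $(z)$ descends to an invertible ideal on $X$. If $w$ is a local generator, then $h=\varepsilon w^p$ for a unit $\varepsilon$, so $dh/h=d\varepsilon/\varepsilon$ is regular. Hence the forms $t^i\,dt/h$ for $0\leq i\leq pN-2$ are regular on $X$, and $h^{1,0}\geq pN-1$.
\end{proof}

The rest of this section constructs the other two families.

\begin{Prop}\label{Prop rays}
For each $r\in\{0,1\}$, there are smooth projective surfaces $X_m$ with $h^{0,1}\leq h^{1,0}$ and real numbers $V_m\to\infty$ such that
\[
v(X_m)/V_m\to(0,\,1-r,\,1+r,\,0).
\]
\end{Prop}

As in Szpiro's examples \cite{Szp}, we pull back a fibration along a power of Frobenius. We choose a fibration with few nodes, whose Hodge bundle has almost all of its slopes close to their average. A further base change then adjusts the genus of the base to this average.

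\begin{Setup}\label{Setup}
Fix $e\in\{2,3\}$ different from $p$, and an elliptic curve $E$ defined over $\F_p$. The construction depends on a prime $\ell\geq5$ different from $p$ and a power $q$ of $p$. The symbol $O(1)$ denotes a quantity bounded in terms of $\ell$, independently of $q$. Put $A=e\ell^2$ and $D=\ell^{\ell-1}$.

Recall that generators of a finite abelian group of order prime to $p$ whose sum is zero occur as the inertia generators of a connected cover of $E$, at any given distinct points. Choose
\begin{itemize}
\item a $\Z/e$-cover $\Gamma_1\to E$, with inertia generator $1$ at points $c_1,\ldots,c_A$ and $-1$ at points $c_1',\ldots,c_A'$;
\item a cover $\Gamma_2\to E$ of degree $D$, with group $(\Z/\ell)^\ell$ modulo the diagonal, and with the standard generators as inertia generators at points $o_1,\ldots,o_\ell$.
\end{itemize}
The direct image of $\omega_{\Gamma_1}$ is a sum of eigen line bundles $L_\alpha$, indexed by $\alpha\in\frac1e\Z\cap[0,1)$. Here $L_0=\omega_E$. For $\alpha\neq0$ the bundle $L_\alpha$ has degree $A$, and in a local coordinate $u$ it is generated by $u^{-\alpha}du$ at $c_i$ and by $u^{-(1-\alpha)}du$ at $c_i'$. Similarly, $\omega_{\Gamma_2}$ gives line bundles $L'_\theta$, indexed by the $\theta\in(\frac1\ell\Z\cap[0,1))^\ell$ for which $|\theta|=\sum\theta_j$ is an integer. The bundle $L'_\theta$ has degree $|\theta|$ and is generated by $u^{-\theta_j}du$ at $o_j$.

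Let $\varphi\colon E\to E$ be the $q$-Frobenius. Let $Y=E\times E$, with coordinates $(t,x)$ and first projection $\pr$. Define $S\to Y$ as the pullback of $\Gamma_1\times\Gamma_2\to E\times E$ along
\[
(t,x)\mapsto(x,\,x-\varphi(t)).
\]
The fibres of $S\to E$ are connected since $e$ and $\ell$ are coprime, and their genus $g$ does not depend on $q$. The direct image of $\omega_{S/E}$ on $Y$ is the sum of the pullbacks $L_{\alpha,\theta}$ of $L_\alpha\boxtimes L'_\theta$.

The cover $S\to Y$ is branched along the curves $F_c=\{x=c\}$ for $c\in\{c_i,c_i'\}$ and the disjoint curves $\Delta_j=\{x=\varphi(t)+o_j\}$. The curves $F_c$ and $\Delta_j$ meet in a single point $P(c,j)$, with multiplicity $q$. For $\alpha\neq0$, put
\[
n_j=\lfloor q(\theta_j+\alpha-1)\rfloor_+,\qquad n_j'=\lfloor q(\theta_j-\alpha)\rfloor_+.
\]
Let $Z_{\alpha,\theta}\subseteq Y$ be the divisor $\sum_{i,j}\big(n_jP(c_i,j)+n_j'P(c_i',j)\big)$ on the smooth curve $\coprod\Delta_j$. Let $Z_{0,\theta}$ be empty. Finally, define vector bundles on $E$ by
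\[
\WW_{\alpha,\theta}=\pr_*(L_{\alpha,\theta}\otimes\mathcal I_{Z_{\alpha,\theta}}),\qquad\WW=\bigoplus_{\alpha,\theta}\WW_{\alpha,\theta}.
\]
Thus $\WW$ has rank $g$.
\end{Setup}

\begin{Lemma}\label{Lem slopes}
For general $c_i$ and $c_i'$, the Harder--Narasimhan slopes $\lambda_1,\ldots,\lambda_g$ of $\WW$ are nonnegative. There is a number $\mu$ with $q\ell/7\leq\mu\leq q\ell$ such that
\[
\sum_a|\lambda_a-\mu|\leq C\ell^{-1/2}g\mu+O(1),
\]
where $C$ is an absolute constant. Moreover, $g\geq AD$.
\end{Lemma}

\begin{proof}
If $\alpha=0$ or $\theta=0$, then $Z_{\alpha,\theta}$ is empty and $L_{\alpha,\theta}$ is a pullback along $x-\varphi(t)$ or $x$. Then $\WW_{\alpha,\theta}$ is trivial, of rank at most $\ell$ if $\alpha=0$ and of rank $A$ otherwise.

For $\alpha\neq0$ we have $\{\alpha,1-\alpha\}=\{1/e,1-1/e\}$. So the number
\[
\mu_\theta=q|\theta|-\sum_j(n_j+n_j')
\]
does not depend on $\alpha$. With $\kappa(s)=\min(s,1/e,1-s)$, we have
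\[
s-(s+\alpha-1)_+-(s-\alpha)_+=\kappa(s)\qquad(0\leq s\leq1).
\]
Hence $n_j+n_j'\leq q\theta_j<q$, and $0\leq\mu_\theta=q\sum_j\kappa(\theta_j)+O(1)$.

We claim that for $\alpha\neq0$, the bundle $\WW_{\alpha,\theta}$ has rank $A+|\theta|$, degree $A\mu_\theta$, and slopes in $[0,\mu_\theta]$. We may assume $\theta\neq0$. Write $L=L_{\alpha,\theta}$ and $Z=Z_{\alpha,\theta}$. The definitions make sense for arbitrary points $c_i,c_i'$ and with $L_\alpha$ replaced by any element of $\Pic^A(E)$. If we parametrise the points by their preimages under $\varphi$, then $Z$ varies in a flat family.

Specialise to $c_i=c_i'$ for all $i$, with the $c_i$ distinct. Since $n_j+n_j'<q$, the scheme $Z$ is now a disjoint union of divisors $Z_i$ on the curves $F_{c_i}$, each of degree $\sum_j(n_j+n_j')$. There is an exact sequence
\[
0\to L\Big(-\sum_iF_{c_i}\Big)\to L\otimes\mathcal I_Z\to\bigoplus_{i=1}^AL|_{F_{c_i}}(-Z_i)\to0.
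\]
In the coordinates $(t,x-\varphi(t))$, the first term is an exterior product of line bundles of degrees $0$ and $|\theta|>0$. Its $R^1\pr_*$ vanishes, and its $\pr_*$ is a sum of $|\theta|$ line bundles of degree $0$. Each summand of the last term has degree $\mu_\theta$. This proves the claim at the special parameter.

The sequence also shows that $\pr_*L\to\pr_*(L|_Z)$ is surjective there. So nearby its kernel is a flat family of vector bundles, and the bounds on the slopes are open conditions. As $\Pic^A(E)$ is proper, the claim holds for general $c_i,c_i'$ and every choice of $L_\alpha$. In particular all $\lambda_a$ are nonnegative, and $g\geq AD$.

Choose $\theta$ uniformly among its $D$ possible values. The $\theta_j$ are uniformly distributed and pairwise independent. Let $\mu$ be the mean of $q\sum_j\kappa(\theta_j)$. From $\kappa(s)\geq\frac23\min(s,1-s)$ we get $\mu\geq q\ell/7$, and clearly $\mu\leq q\ell$. The variance is at most $q^2\ell$, so the mean of $|\mu_\theta-\mu|$ is at most $q\sqrt\ell+O(1)$.

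By the claim, the slopes $\lambda$ of $\WW_{\alpha,\theta}$ for $\alpha\neq0$ satisfy $\sum|\lambda-\mu_\theta|=|\theta|\mu_\theta\leq q\ell^2$. Those of $\WW_{0,\theta}$ satisfy $\sum|\lambda-\mu|\leq q\ell^2$. Altogether,
\[
\sum_a|\lambda_a-\mu|\leq eD\big(q\ell^2+(A+\ell)q\sqrt\ell\,\big)+O(1).
\]
Since $g\mu\geq ADq\ell/7$ and $A=e\ell^2$, the estimate follows.
\end{proof}

We fix general $c_i,c_i'$. The $2A\ell$ points $P(c,j)$ then have distinct images under $\pr$. Let $\Sigma\subseteq E$ be the set of these images.

\begin{Lemma}\label{Lem semistable}
Let $\rho\colon B\to E$ be a cover of smooth projective curves of degree $d=O(1)$, with ramification index $e\ell$ at every point above $\Sigma$. Then $S\times_EB$ has a resolution $X$ such that $f\colon X\to B$ is semistable and its fibres have
\[
\delta=\frac{2qADd}{e\ell}
\]
nodes in total. The Hodge bundle $\HH=f_*\omega_{X/B}$ is a subsheaf of $\rho^*\WW$ of colength $O(1)$.
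\end{Lemma}

\begin{proof}
The map $S\to E$ is smooth except at the $D/\ell$ points above each $P(c,j)$. At $P(c,j)$ we can choose formal coordinates $\tau$ and $u$ on the two factors of $Y$ such that $F_c$ is $u=0$ and $\Delta_j$ is $u=\tau^q$. Then $S$ is locally given by $y^e=u$ and $z^\ell=u-\tau^q$. Writing $\tau=\sigma^{e\ell}$ on $B$, we get the equation
\[
y^e-z^\ell=\sigma^{qe\ell}.
\]
There are $2A\ell\cdot(D/\ell)\cdot d/(e\ell)$ such points on $S\times_EB$.

For the equation with $q=1$, the weighted blowup with weights $(\ell,e,1)$ is smooth. In its special fibre, the normalisation of the cusp meets the smooth completion of the curve $\bar y^e-\bar z^\ell=1$ in one node. Base change along $\sigma\mapsto\sigma^q$ gives a semistable model for general $q$, with one singularity of type $A_{q-1}$. Its minimal resolution has $q$ nodes in the fibre, and is crepant. This constructs $X$ and computes $\delta$.

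Thus $\HH\subseteq\bigoplus\rho^*\pr_*L_{\alpha,\theta}$ consists of the forms that are regular along the curves $\bar y^e-\bar z^\ell=1$, where $y=\sigma^{q\ell}\bar y$ and $z=\sigma^{qe}\bar z$. This subsheaf is stable under the Galois group of $S\to Y$, so it is the sum of its eigenspaces. An eigenform is locally
\[
G(u,\sigma)\,u^{-\gamma}(u-\tau^q)^{-\theta_j}\,du
\]
with $G$ a power series, where $\gamma\in[0,1)$ is the exponent of $L_\alpha$ at $c$. Substituting $u=\tau^q\bar y^e$ turns this into $G(\tau^q\bar y^e,\sigma)\,\tau^{q(1-\gamma-\theta_j)}$ times a nonzero form in $\bar y$ and $\bar z$. Since $\gamma+\theta_j-1<1$, regularity means
\[
\operatorname{ord}_\sigma G(0,\sigma)\geq e\ell\cdot q(\gamma+\theta_j-1).
\]
As $G(\tau^q,\sigma)\equiv G(0,\sigma)$ modulo $\tau^q$, the sheaf $\rho^*\WW$ is defined by the same condition with $q(\gamma+\theta_j-1)$ rounded down. So $\HH\subseteq\rho^*\WW$, with colength at most $e\ell$ for each eigenspace and each point of $\rho^{-1}(\Sigma)$.
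\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop rays}]
Let $B_0\to E$ be a cyclic cover of degree $e\ell$, totally ramified along $\Sigma$ and unramified elsewhere. It exists because $e\ell$ divides $\#\Sigma$. Let $B'\to E$ be a $(\Z/e)^\ell$-cover branched away from $\Sigma$, in which every nonzero element is the inertia generator at $e\nu$ points. All nontrivial eigenspaces in the direct image of $\OO_{B'}$ have the same degree $-\nu e^\ell(e-1)/2$. We choose $\nu\geq1$ so that this is $-\mu+O(1)$. The curve $B_1=B_0\times_EB'$ is smooth and connected.

Fix $r\in\{0,1\}$. Let $B=B_r$, with genus $g_B$, and let $d$ be the degree of $\rho\colon B\to E$. Then $\rho_*\OO_B$ is a sum of $d$ line bundles $N^{-1}$ with $\deg N\geq0$, and $g_B-1=\sum\deg N$. We have $\deg N=r\mu+O(1)$, except for a fraction at most $e^{-\ell}$ of the $N$, which have degree $O(1)$.

Let $X=X^{(r)}$ be the surface of Lemma \ref{Lem semistable}, and put $V=dg\mu$. We write $o(V)$ for a quantity $x$ with $\lim_{\ell\to\infty}\limsup_{q\to\infty}|x|/V=0$. Lemmas \ref{Lem slopes} and \ref{Lem semistable} give
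\[
\deg\HH=V+o(V),\qquad(g-1)(g_B-1)=rV+o(V),
\]
as well as $g_B=o(V)$ and $\delta=o(V)$. The usual formulas for a semistable fibration now read
\begin{align*}
\chi(\OO_X)&=(g-1)(g_B-1)+\deg\HH=(1+r)V+o(V),\\
c_2(X)&=4(g-1)(g_B-1)+\delta=4rV+o(V).
\end{align*}
Therefore
\begin{equation}\label{Eq chi}
2h^{1,0}-h^{1,1}=2(1-r)V+o(V).
\end{equation}

On an elliptic curve, a semistable bundle of rank $m$ and slope $\lambda$ has at most $m(\lambda_++1)$ independent sections. Using the sequence $0\to f^*\omega_B\to\Omega^1_X\to\omega_{X/B}$, we find
\[
h^{1,0}\leq g_B+h^0(\HH)\leq g_B+\sum_{N,a}(\lambda_a-\deg N)_++O(1)\leq(1-r)V+o(V).
\]
Since $h^{1,1}\geq0$, comparison with \eqref{Eq chi} gives $h^{1,0}=(1-r)V+o(V)$ and $h^{1,1}=o(V)$. The slopes of $\WW^\vee\otimes N^{-1}$ are nonpositive, so
\[
h^{0,1}=g_B+h^0(\HH^\vee)=g_B+O(1)=o(V).
\]
The formula for $\chi(\OO_X)$ then gives $h^{0,2}=(1+r)V+o(V)$.

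It remains to arrange $h^{0,1}\leq h^{1,0}$. The number $h^{1,0}-g_B$ is the dimension over $k$ of the image of $H^0(X,\Omega^1_X)$ in the forms on the generic fibre. For $r=0$ and fixed large $\ell$, it tends to infinity with $q$ by the above. Pulling back forms along $X^{(1)}\dashrightarrow X^{(0)}$ shows the same for $r=1$. As $h^{0,1}-g_B=O(1)$, the inequality holds for large $q$. We finish by letting $\ell\to\infty$, with $q$ sufficiently large in terms of $\ell$.
\end{proof}

\section{Universal inequalities}\label{Sec inequalities}

An \emph{$F$-crystal} is a finite free $W$-module with an injective Frobenius-semilinear endomorphism $\Phi$. Its \emph{Hodge slopes} are the valuations of the elementary divisors of $\Phi$. When there is torsion, the individual crystalline cohomology groups need not reflect the Hodge numbers. However, a suitable complex computing them does.

\begin{Prop}\label{Prop complex}
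Let $X$ be a smooth projective variety over $k$. There is a bounded complex $L$ of $F$-crystals whose cohomology is $H^*_{\mathrm{crys}}(X/W)$ with its Frobenius, such that $L^d$ has Hodge slope $i$ with multiplicity $h^{i,d-i}(X)$ for all $i$ and $d$.
\end{Prop}

\begin{proof}
Let $n=\dim X$. We use the Nygaard filtration on the de Rham--Witt complex. It is given by $\mathcal N^i=W\Omega^\bullet_X$ for $i\leq0$, and otherwise by
\[
\mathcal N^i=\big(p^{i-1}VW\OO_X\to\cdots\to VW\Omega_X^{i-1}\to W\Omega_X^i\to W\Omega_X^{i+1}\to\cdots\big).
\]
The projection $W\Omega_X^\bullet\to\Omega_X^\bullet$ identifies the cone of $p\colon\mathcal N^{i-1}\to\mathcal N^i$ with $\Omega_X^{\geq i}$; see \cite[\S8.1]{BMS}. For $m=n+1$, the divided Frobenius $p^{-m}\phi\colon\mathcal N^m\to W\Omega^\bullet_X$ is a semilinear isomorphism. Indeed, in degree $a$ it sends $p^{m-1-a}Vx$ to $x$.

Consider the graded ring $Q=W[t,u]/(tu-p)$, with $t$ of weight $-1$ and $u$ of weight $1$. It acts on $M=\bigoplus_iR\Gamma(X,\mathcal N^i)$, with $t$ acting by the inclusions and $u$ by multiplication by $p$. The sequence $u,t$ is regular in $Q$, with quotient $k$. By the description of the cones above, the part of weight $i$ in $M\otimes_Q^{\mathbf L}k$ is $R\Gamma(X,\Omega^i_X)[-i]$.

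The same description shows that each $H^*(X,\mathcal N^i)$ is finite over $W$, and that $u$ is an isomorphism on cohomology in large weights. As $t$ is an isomorphism in negative weights, $H^*(M)$ is finite over $Q$. The ring $Q$ is noetherian, and $(t,u)$ is its only maximal homogeneous ideal. Hence $M$ has a minimal resolution $G$ by finite graded free modules. By minimality, $G^d$ has $h^{i,d-i}(X)$ basis elements of weight $i$. In particular $G$ is bounded.

Let $L$ and $L'$ be the parts of $G$ of weights $0$ and $m$. A basis element $x$ of weight $i$ gives basis elements $t^ix$ of $L$ and $u^{m-i}x$ of $L'$ over $W$. The divided Frobenius gives a semilinear quasi-isomorphism $L'\to L$. We can replace it by a semilinear isomorphism of complexes $\psi$ with the same effect on cohomology. To see this, write both complexes as the sum of a minimal complex and complexes of the form $W\xrightarrow{1}W$. The quasi-isomorphism induces an isomorphism of the minimal summands. Since $L^d$ and $L'^d$ have the same rank for all $d$, the remaining summands are isomorphic as well.

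Put $\Phi=\psi\circ u^m\colon L\to L$. On cohomology it induces $p^{-m}\phi\circ p^m=\phi$. Since $\Phi(t^ix)=p^i\psi(u^{m-i}x)$, its Hodge slopes are as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
For an $F$-isocrystal $N$ and a function $f$, write $f(N)$ for the sum of the values of $f$ at the Newton slopes of $N$, with multiplicities. The Newton polygon of an $F$-crystal lies above its Hodge polygon and has the same endpoints \cite[Thm.~1.4.1]{Kat}. So for the complex of Proposition \ref{Prop complex}, the Newton slopes of $L^d$ lie in $[0,d]$, and convexity gives
\[
\sum_if_d(i)\,h^{i,d-i}\geq f_d(L^d[1/p]).
\]
Let $B^d$ and $H^d$ be the boundaries and the cohomology of $L[1/p]$. Then $L^d[1/p]$ is filtered with graded pieces $B^d$, $H^d$, and $B^{d+1}$. Summing over $d$, we get
\[
\sum_{i,j}f_{i+j}(i)\,h^{i,j}\geq\sum_df_d(H^d)+\sum_d(f_d+f_{d+1})(B^{d+1}).
\]
The slopes of $B^{d+1}$ lie in $[0,d]$, so the last sum is nonnegative. The slopes of $H^d$ are symmetric about $d/2$, by hard Lefschetz and Poincar\'e duality; see \cite{Suh}. Hence $f_d(H^d)\geq f_d(d/2)\beta_d$.
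\end{proof}

\begin{Cor}\label{Cor ineq}
Every smooth projective variety over $k$ satisfies
\begin{enumerate}
\item $\beta_1\leq2h^{1,0}$ and $\beta_1\leq2h^{0,1}$;
\item $h^{0,1}\leq h^{1,0}+h^{0,2}$;
\item $h^{0,2}\leq h^{2,0}+h^{0,3}+(h^{0,1}-\beta_1/2)$;
\item for all $d\geq1$ and $\varepsilon=\pm1$,
\[
\sum_{i+j=d}\varepsilon(i-j)\,h^{i,j}\leq\sum_{i+j\in\{d-1,\,d+1\}}\big(\varepsilon(2i-d)\big)_+\,h^{i,j}.
\]
\end{enumerate}
\end{Cor}

\begin{proof}
Apply Theorem \ref{D} with the following functions of $s$, all others being zero. For (1), take $f_1=s$ or $f_1=1-s$. For (2), take $f_0=1$, $f_1=2s-1$, and $f_2=(1-s)_+$. For (3), take $f_1=1-s$, $f_2=s-1$, and $f_3=(1-s)_+$. For (4), take $f_d=-\varepsilon(2s-d)$ and $f_{d\pm1}=(\varepsilon(2s-d))_+$.
\end{proof}

\begin{Rmk}\label{Rmk known}
Parts (1) and (2) are classical, the latter by way of the Bockstein operations on $H^1(X,\OO_X)$ \cite[Lect.~27]{Mum}. Part (3) can also be extracted from Ekedahl's results that the Hodge--Witt numbers are symmetric in degree $2$ and are bounded by the Hodge numbers \cite{Eke}.
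\end{Rmk}

\section{Birational invariants}\label{Sec birational}

\begin{proof}[Proof of Theorem \ref{A}]
Necessity follows from Corollary \ref{Cor ineq}(3). Conversely, the hypothesis allows us to extend the given numbers to finitely supported sequences with $b_2\leq a_2+b_3$. Proposition \ref{Prop exact} then gives $X$.

For the last assertion, fix a modulus $m$ and apply Proposition \ref{Prop exact} in dimension $n+1$. By \cite[Lem.~2.7]{vDdBP}, a blowup $X'$ of the resulting variety in smooth centres has a very ample line bundle $\mathscr L$ with two properties: $\chi(\mathscr L^{-1})$ has any prescribed residue modulo $m$, and a smooth divisor $X\in|\mathscr L|$ has the same Hodge numbers as $X'$ in degrees $<n$. Blowups do not change the $h^{i,0}$ and $h^{0,i}$. Since $\chi(\OO_X)=\chi(\OO_{X'})-\chi(\mathscr L^{-1})$, this prescribes $h^{0,n}(X)$ modulo $m$. Finally, by \cite[Thm.~2]{vDdBP}, the $h^{i,j}$ with $0<i,j<n$ take any residues compatible with Serre duality on some smooth projective variety birational to $X$. The other Hodge numbers are birational invariants \cite{CR}.
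\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If the Picard scheme is reduced, then $h^{0,1}=\beta_1/2$. So the two inequalities hold by Corollary \ref{Cor ineq}(1) and (3).

Together with nonnegativity, they define a rational polyhedral cone $\mathcal C_1\times\mathcal C_2$, where $\mathcal C_1$ involves degree $1$ and $\mathcal C_2$ the other degrees. Let $c+\lambda\geq0$ be a valid inequality, with $c$ constant and $\lambda$ linear. Evaluating on $\P^n$ gives $c\geq0$. By Theorem \ref{A}, every integral point of $\mathcal C_2$ comes from a variety with $h^{0,1}=0$, so $\lambda\geq0$ on $\mathcal C_2$.

The cone $\mathcal C_1$ is spanned by $(h^{0,1},h^{1,0})=(1,1)$ and $(0,1)$. Products of curves of large genus with $\P^{n-1}$ show that $\lambda$ is nonnegative on the first vector. Products of the surfaces of Proposition \ref{Prop elliptic} with $\P^{n-2}$ show the same for the second. Thus $\lambda\geq0$ on the whole cone, as required.
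\end{proof}

\section{The Hodge cone of surfaces}\label{Sec cone}

\begin{proof}[Proof of Theorem \ref{C}]
Comparing the formula for $c_2$ in terms of Hodge numbers with $c_2=2-2\beta_1+\beta_2$, we find that every surface satisfies
\begin{equation}\label{Eq surface}
2h^{0,1}+2h^{0,2}+h^{1,1}-2h^{1,0}=\beta_2+2(2h^{0,1}-\beta_1)>0.
\end{equation}
So the five listed forms are nonnegative on the surfaces in question.

Let $\mathcal C\subseteq\R^4$ be the cone where these forms are nonnegative. We claim that it is spanned by
\[
(1,1,0,0),\quad(0,0,0,1),\quad(0,1,0,2),\quad(0,1,1,0),\quad(0,0,1,0).
\]
After subtracting a multiple of the first vector, an element of $\mathcal C$ has the form $(0,x,y,z)$ with $x,y,z\geq0$ and $x\leq y+z/2$. Write $x=x'+x''$ with $0\leq x'\leq y$ and $0\leq x''\leq z/2$. Subtracting $x'(0,1,1,0)+x''(0,1,0,2)$ leaves a nonnegative combination of the second and the last vector, which proves the claim.

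Let $\lambda$ be a linear form that is bounded below on the surfaces with $h^{0,1}\leq h^{1,0}$. It is nonnegative on the first vector because of ruled surfaces over curves of large genus, and on the second because of blowups of $\P^2$. Proposition \ref{Prop elliptic} deals with the third vector, and Proposition \ref{Prop rays} with the last two. So $\lambda\geq0$ on $\mathcal C$, and Farkas' lemma finishes the proof.
\end{proof}

For inequalities that are not upper bounds on $h^{0,1}$, no restriction on the surfaces is needed.

\begin{Cor}
Let $\lambda$ be a linear form in $h^{0,1}$, $h^{1,0}$, $h^{0,2}$, and $h^{1,1}$ in which $h^{0,1}$ has nonnegative coefficient. Then $\lambda$ is bounded below on all smooth projective surfaces over $k$ if and only if it is a nonnegative combination of these four numbers and the left hand side of \eqref{Eq surface}.
\end{Cor}

\begin{proof}
Sufficiency follows from \eqref{Eq surface}. If $\lambda$ is bounded below, it is nonnegative on $\mathcal C$, and by assumption also on $(1,0,0,0)$. Consider a vector with nonnegative entries on which the left hand side of \eqref{Eq surface} is nonnegative. Either it lies in $\mathcal C$, or it does so after lowering its first entry to its second. Hence $\lambda$ is nonnegative on it, and we apply Farkas' lemma again.
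\end{proof}

\end{document}
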